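\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cX}{{\mathcal X}}

\begin{document}

\title[Bounded free holomorphic functions]
{A direct proof of Popescu's theorem on bounded free holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Contents}
{\it
\quad Introduction
\begin{enumerate}
\item[1.] Free holomorphic functions and their Toeplitz matrices
\item[2.] The algebra of bounded free holomorphic functions
\item[3.] Noncommutative disc algebra and free analytic functional calculus
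\end{enumerate}
\quad References
}

\section*{Introduction}

A power series is bounded on the unit disc exactly when the lower triangular
Toeplitz matrix of its coefficients is bounded on $\ell^2$. The two bounds are
equal and, by von Neumann's inequality \cite{vN}, they do not increase when
strict contractions are substituted for the variable.

The free analogue of these facts is due to G.~Popescu
\cite[Theorem 3.1]{Po-holo}. It identifies the algebra $H^\infty(B(\cX)^n_1)$ of
free holomorphic functions that are bounded on the balls
$$
[B(\cH)^n]_1:=\{X=[X_1,\ldots,X_n]:\
\|X\|:=\|X_1X_1^*+\cdots+X_nX_n^*\|^{1/2}<1\}
$$
with the algebra $F_n^\infty$ of left multipliers of the full Fock space, and the
identification is completely isometric. This theorem connects the function theory
of \cite{Po-holo} with operator algebras, and we take it as the main result of
that paper. Our purpose is to give a short proof of it from the definitions.

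The original proof imports three results from \cite{Po-von}, \cite{Po-funct},
and \cite{Po-poisson}: the noncommutative von Neumann inequality, the estimate
$\|f_r\|_\infty\le\|f\|_\infty$ for the radial dilates of a multiplier, and the
strong convergence of these dilates. It also uses a continuity theorem for free
holomorphic functions, the uniform boundedness principle, and the monotonicity of
the radial norms. Extensions to other domains, based on Poisson and Berezin
transforms, appear in \cite{Po-domains} and \cite{Po-poly}. Salomon, Shalit, and
Shamovich \cite[Theorem 3.1]{SSS} obtain the version for the matrix ball, with
Popescu's theorem as their first step.

None of the six results just listed is an input here. Instead of treating
polynomials first and reaching a multiplier by approximation, we work with the
Toeplitz matrix $L_F$ of the whole series $F$, bounded or not. The theorem then
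reduces to the chain
$$
\|L_F\|\le\liminf_{r\to1}\|F(rS)\|\le\sup_{0\le r<1}\|F(rS)\|
\le\|F\|_\infty\le\|L_F\|,
$$
where $S$ is the tuple of left creation operators. The first inequality holds
because the matrix entries of $F(rS)$ tend to those of $L_F$, and the next two
are trivial. The last one is a telescoping sum, used twice. Operator coefficients
require no change, so the matrix norms need no separate argument.

The telescoping sum is not new. It says that Popescu's Poisson kernel is an
isometry, and he used it in \cite{Po-poisson} to prove the von Neumann inequality
without dilation theory. In one variable the method goes back to Heinz \cite{He};
see the discussion in \cite{BBF}. Our use of it is modeled on the familiar action
of the adjoint of a multiplier on kernel functions (\cite{BMV}, \cite{SSS}). The
resulting Poisson formula is also known (\cite[Theorem 6.1]{Po-holo}, \cite{MS}).
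Thus the simplification comes from removing steps, and not from a new tool: when
this computation is done first, and directly on $L_F$, the remaining machinery
becomes unnecessary. We know of no shorter complete proof, although experts may
be aware of this shortcut.

In Section 1, we fix the notation and prove the telescoping identity. Section 2
contains the proof of the theorem. In Section 3, which is not needed for that
proof, we give brief proofs of two other principal results of \cite{Po-holo}: the
description of the noncommutative disc algebra, and the free analytic functional
calculus with its Cauchy representation.

\section{Free holomorphic functions and their Toeplitz matrices}

In this section, we recall the definitions from \cite{Po-holo}, compute $F(rS)$
on basis vectors, and prove the one lemma that we need.

Let $\FF_n^+$ be the set of words in $n$ letters $g_1,\ldots,g_n$, including the
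empty word $g_0$. For $\alpha=g_{i_1}\cdots g_{i_k}$ and $X\in B(\cH)^n$, write
$|\alpha|:=k$ and $X_\alpha:=X_{i_1}\cdots X_{i_k}$, with $X_{g_0}:=I$. The
operators $Q_k(X):=\sum_{|\alpha|=k}X_\alpha X_\alpha^*$ satisfy
\begin{equation}\label{Q}
Q_{k+1}(X)=\sum_{|\alpha|=k}X_\alpha Q_1(X)X_\alpha^*\le\|X\|^2Q_k(X),
\end{equation}
so that $\|Q_k(X)\|\le\|X\|^{2k}$. The full Fock space $F^2(H_n)$ has the
orthonormal basis $\{e_\alpha\}_{\alpha\in\FF_n^+}$. The left creation operators
$S_ie_\alpha:=e_{g_i\alpha}$ are isometries with orthogonal ranges, so
$S:=[S_1,\ldots,S_n]$ has norm $1$.

Let $F=\sum_\alpha A_\alpha\otimes Z_\alpha$ be a formal power series in
noncommuting indeterminates, with arbitrary coefficients $A_\alpha\in B(\cK)$,
and put
$$
c_k(F):=\Bigl\|\sum_{|\alpha|=k}A_\alpha^*A_\alpha\Bigr\|^{1/2}
=\Bigl\|\sum_{|\alpha|=k}A_\alpha\otimes S_\alpha\Bigr\|.
$$
The series is {\it free holomorphic} on the unit ball if
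$\limsup_k c_k(F)^{1/k}\le1$. Multiplying the row $[I\otimes X_\alpha]$ by the
column $[A_\alpha\otimes I]$ gives
\begin{equation}\label{rowcol}
\Bigl\|\sum_{|\alpha|=k}A_\alpha\otimes X_\alpha\Bigr\|
\le c_k(F)\|Q_k(X)\|^{1/2}\le c_k(F)\|X\|^k.
\end{equation}
Hence, for free holomorphic $F$ and $\|X\|<1$, the series
$$
F(X):=\sum_{k=0}^\infty\Bigl(\sum_{|\alpha|=k}A_\alpha\otimes X_\alpha\Bigr)
$$
converges absolutely. Since $c_k(FG)\le\sum_{j\le k}c_j(F)c_{k-j}(G)$, the free
holomorphic series form an algebra, and multiplication of absolutely convergent
series gives $(FG)(X)=F(X)G(X)$.

Let $\|F\|_\infty$ be the supremum of $\|F(X)\|$ over all Hilbert spaces $\cH$
and all $X\in[B(\cH)^n]_1$. The free holomorphic series with scalar coefficients
form $Hol(B(\cX)^n_1)$, and those with $\|F\|_\infty<\infty$ form
$H^\infty(B(\cX)^n_1)$. The norm of an $m\times m$ matrix over the latter algebra
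is $\|\cdot\|_\infty$ with $\cK=\CC^m$.

The {\it Toeplitz matrix} $L_F$ of a formal series $F$ is indexed by
$\FF_n^+\times\FF_n^+$ and has the entries
$$
(L_F)_{\gamma,\beta}:=
\begin{cases}
A_\alpha&\text{if }\gamma=\alpha\beta,\\
0&\text{if $\gamma$ does not end in $\beta$.}
\end{cases}
$$
It is the matrix of left multiplication by $F$. Call
$p=\sum_\beta p_\beta\otimes e_\beta\in\cK\otimes F^2(H_n)$ a polynomial if the
sum is finite, and set
$$
\|L_F\|:=\sup\{|\langle L_Fp,q\rangle|:\
p,q\text{ polynomials of norm at most }1\}\in[0,\infty].
$$
This number is finite exactly when $L_F$ is the matrix of a bounded operator,
which we also denote by $L_F$, and it is then the operator norm.

For a scalar series $F=\sum a_\alpha Z_\alpha$, write $f:=\sum a_\alpha e_\alpha$
and $L_f:=L_F$. By definition, $F_n^\infty$ consists of the $f\in F^2(H_n)$ for
which $\|f\|_\infty:=\|L_f\|$ is finite. Its product is that of formal series,
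and its matrix norms are $\|[L_{f_{ij}}]\|$.

If $F$ is free holomorphic and $0\le r<1$, then
\begin{equation}\label{column}
F(rS)(x\otimes e_\beta)
=\sum_\alpha r^{|\alpha|}A_\alpha x\otimes e_{\alpha\beta},
\qquad x\in\cK,\ \beta\in\FF_n^+.
\end{equation}
For polynomials $p,q$, it follows that $\langle F(rS)p,q\rangle$ is a polynomial
in $r$, and that
\begin{equation}\label{entries}
\lim_{r\to1}\langle F(rS)p,q\rangle=\langle L_Fp,q\rangle.
\end{equation}

The next identity is from \cite{Po-poisson}.

\begin{lemma}\label{telescope}
If $X\in[B(\cH)^n]_1$ and $\Delta:=(I-Q_1(X))^{1/2}$, then
$$
\|y\|^2=\sum_{\beta\in\FF_n^+}\|\Delta X_\beta^*y\|^2,\qquad y\in\cH.
$$
\end{lemma}

\begin{proof}
By \eqref{Q}, the words of length $k$ contribute
$\langle(Q_k(X)-Q_{k+1}(X))y,y\rangle$. Sum over $k$, using $Q_0(X)=I$ and
$\|Q_k(X)\|\to0$.
\end{proof}

\section{The algebra of bounded free holomorphic functions}

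In this section, we prove the main theorem. Taking $\cK=\CC$ gives the full
statement of \cite[Theorem 3.1]{Po-holo}; condition (ii) then reads
$f\in F_n^\infty$.

\begin{theorem}\label{main}
For a free holomorphic function $F=\sum_\alpha A_\alpha\otimes Z_\alpha$ on the
unit ball, with coefficients in $B(\cK)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\|F\|_\infty<\infty$;
\item[(ii)] $L_F$ is bounded;
\item[(iii)] $\sup_{0\le r<1}\|F(rS)\|<\infty$;
\item[(iv)] $\varphi(r):=F(rS)$ extends to a map on $[0,1]$ that is continuous
in the strong operator topology.
\end{enumerate}
Whether or not they hold,
\begin{equation}\label{norms}
\|L_F\|=\lim_{r\to1}\|F(rS)\|=\sup_{0\le r<1}\|F(rS)\|=\|F\|_\infty.
\end{equation}
Furthermore, $\sum a_\alpha Z_\alpha\mapsto\sum a_\alpha e_\alpha$ is a
completely isometric algebra isomorphism of $H^\infty(B(\cX)^n_1)$ onto
$F_n^\infty$.
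\end{theorem}

\begin{proof}
Relation \eqref{entries} and the equality $\|rS\|=r$ give
$$
\|L_F\|\le\liminf_{r\to1}\|F(rS)\|\le\sup_{0\le r<1}\|F(rS)\|\le\|F\|_\infty.
$$
To close the chain, we may assume that $L_F$ is bounded. Fix $X\in[B(\cH)^n]_1$
and $y\in\cK\otimes\cH$. Let $A_\alpha$, $X_i$, and $\Delta$ act on
$\cK\otimes\cH$ through their respective factors, so that $A_\alpha^*$ commutes
with $\Delta X_\beta^*$. By Lemma \ref{telescope}, applied on $\cK\otimes\cH$,
the family $u_\gamma:=\Delta X_\gamma^*y$ is a vector
$u\in\ell^2(\FF_n^+;\cK\otimes\cH)$ of norm $\|y\|$. The same lemma, applied to
$F(X)^*y$, and the rule $X_\beta^*X_\alpha^*=X_{\alpha\beta}^*$ yield
\begin{equation}\label{key}
\begin{split}
\|F(X)^*y\|^2&=\sum_\beta\|\Delta X_\beta^*F(X)^*y\|^2
=\sum_\beta\Bigl\|\sum_\alpha A_\alpha^*u_{\alpha\beta}\Bigr\|^2\\
&=\|(L_F^*\otimes I_\cH)u\|^2\le\|L_F\|^2\|y\|^2.
\end{split}
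\end{equation}
Here the inner sum is taken by increasing length of $\alpha$, and the third
equality is the definition of the matrix $L_F$. Thus $\|F\|_\infty\le\|L_F\|$.
This proves \eqref{norms}, including the existence of the limit, and hence the
equivalence of (i), (ii), and (iii).

If (iv) holds, then \eqref{entries} shows that $L_F$ is the matrix of the bounded
operator $\varphi(1)$, which is (ii). Conversely, assume (ii) and put
$\varphi(1):=L_F$. We have
\begin{equation}\label{l2}
\sum_\alpha\|A_\alpha x\|^2=\|L_F(x\otimes e_{g_0})\|^2\le\|L_F\|^2\|x\|^2,
\qquad x\in\cK.
\end{equation}
So the orthogonal series in \eqref{column} converges uniformly for $r\in[0,1]$,
and its sum $\varphi(r)(x\otimes e_\beta)$ is continuous there. The vectors
$x\otimes e_\beta$ span a dense subspace, and $\|\varphi(r)\|\le\|L_F\|$ by
\eqref{norms}. This gives (iv).

Finally, \eqref{l2} holds for any formal series with bounded Toeplitz matrix, and
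it implies $c_k(F)\le\|L_F\|$. Such a series is therefore free holomorphic, and
in the scalar case its coefficients are square summable. By \eqref{norms},
$H^\infty(B(\cX)^n_1)$ and $F_n^\infty$ thus consist of the same families of
coefficients, with the same sum and product. For $\cK=\CC^m$, relation
\eqref{norms} reads $\|[L_{f_{ij}}]\|=\|[F_{ij}]\|_\infty$, so the isomorphism is
completely isometric.
\end{proof}

\begin{remark}
The three results imported by the original proof are now consequences of
\eqref{norms} and (iv). So is the other usual description of $F_n^\infty$, as the
weakly closed unital algebra generated by $S_1,\ldots,S_n$. Indeed, (iv) puts
every bounded $L_f$ in that algebra. Conversely, the operators with a matrix of
the form $L_f$ form a weakly closed set containing the polynomials in $S$.
\end{remark}

\section{Noncommutative disc algebra and free analytic functional calculus}

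In this section, the coefficients are scalar. We first recover
\cite[Theorem 3.2]{Po-holo}. Let $\cA_n$ be the norm closure of the polynomials
in $S$. Let $A(B(\cX)^n_1)$ consist of the free holomorphic functions that, for
every $\cH$, extend norm continuously to the closure of $[B(\cH)^n]_1$.

\begin{corollary}
For $F\in Hol(B(\cX)^n_1)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $F\in A(B(\cX)^n_1)$;
\item[(ii)] $L_F\in\cA_n$;
\item[(iii)] $\varphi(r):=F(rS)$ extends norm continuously to $[0,1]$.
\end{enumerate}
Hence $F\mapsto L_F$ is a completely isometric isomorphism of $A(B(\cX)^n_1)$
onto $\cA_n$.
\end{corollary}

\begin{proof}
Restriction to the segment $\{rS:0\le r\le1\}$ shows that (i) implies (iii).
Under (iii), we have $L_F=\varphi(1)$ by \eqref{entries}, and this is a norm
limit of the operators $F(rS)\in\cA_n$. So (ii) holds.

Under (ii), choose polynomials $p_j$ with $\|L_F-p_j(S)\|\to0$. By \eqref{norms},
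$\|F-p_j\|_\infty\to0$. The $p_j$ are then uniformly Cauchy on the open ball and,
by continuity, on its closure. Their limit is the extension required in (i). The
last assertion follows from Theorem \ref{main}.
\end{proof}

We turn to the functional calculus of \cite[Theorems 4.3 and 5.8]{Po-holo}, a
free counterpart of Taylor's calculus \cite{T}. The topology of
$Hol(B(\cX)^n_1)$ is given by the seminorms
$$
\rho_s(F):=\sup_{\|X\|\le s}\|F(X)\|,\qquad 0<s<1,
$$
where $X$ acts on an infinite dimensional Hilbert space. Such a space contains a
copy of $F^2(H_n)$, so taking $X=sS\oplus0$ gives $\|F(sS)\|\le\rho_s(F)$. The
proof below uses weighted $\ell^2$ norms of the coefficients. Closely related
norms were used by Pirkovskii \cite[Section 7]{Pi} to describe this topology.

\begin{theorem}
Let $T\in B(\cH)^n$ have joint spectral radius
$r(T):=\lim_k\|Q_k(T)\|^{1/2k}<1$. Then the series $F(T)$ converges in norm for
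every $F\in Hol(B(\cX)^n_1)$, and $F\mapsto F(T)$ is the unique continuous unital
homomorphism from $Hol(B(\cX)^n_1)$ to $B(\cH)$ that sends each $Z_i$ to $T_i$.
If $F\in H^\infty(B(\cX)^n_1)$, then the Cauchy representation
\begin{equation}\label{cauchy}
\langle F(T)x,y\rangle=
\Bigl\langle L_Fe_{g_0}\otimes x,\ \sum_\alpha e_\alpha\otimes T_\alpha^*y
\Bigr\rangle,\qquad x,y\in\cH,
\end{equation}
holds, and
\begin{equation}\label{bound}
\|F(T)\|\le\Bigl\|\sum_{k=0}^\infty Q_k(T)\Bigr\|^{1/2}\|F\|_\infty
\le\Bigl(\sum_{k=0}^\infty\|Q_k(T)\|^{1/2}\Bigr)\|F\|_\infty.
\end{equation}
\end{theorem}

\begin{proof}
Let $F=\sum a_\alpha Z_\alpha$. The first inequality in \eqref{rowcol} and the
root test show that the series of homogeneous parts of $F(T)$ converges
absolutely. Hence evaluation at $T$ is a unital homomorphism.

Let $r(T)<s\le1$. Each partial sum of $F(T)$ is the product of a row
$[s^{-|\alpha|}T_\alpha]_{|\alpha|\le m}$ and a column
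$[s^{|\alpha|}a_\alpha I]_{|\alpha|\le m}$. Therefore
\begin{equation}\label{cs}
\|F(T)\|\le\Bigl\|\sum_{k=0}^\infty s^{-2k}Q_k(T)\Bigr\|^{1/2}
\Bigl(\sum_\alpha s^{2|\alpha|}|a_\alpha|^2\Bigr)^{1/2},
\end{equation}
and the first factor is finite. For $s<1$, the second factor equals
$\|F(sS)e_{g_0}\|\le\rho_s(F)$, which proves continuity. By \eqref{rowcol}, the
$m$-th partial sum $p_m$ of $F$ satisfies
$\rho_s(F-p_m)\le\sum_{k>m}c_k(F)s^k\to0$ for every $s<1$. So the polynomials are
dense, which proves uniqueness.

If $F$ is bounded and $s=1$, the second factor in \eqref{cs} equals
$\|L_Fe_{g_0}\|\le\|F\|_\infty$, and \eqref{bound} follows. Finally,
$\sum_\alpha\|T_\alpha^*y\|^2=\sum_k\langle Q_k(T)y,y\rangle$ is finite, and both
sides of \eqref{cauchy} equal $\sum_\alpha a_\alpha\langle T_\alpha x,y\rangle$.
\end{proof}

\end{document}
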